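\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\inc}[2]{{#1}^{#2,\uparrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\TP}{\mathrm{TP}}

\begin{document}

\title[Transforms of totally positive kernels]{Totally positive kernels
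and their transforms:\\ an elementary proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belton, Guillot, Khare and Putinar proved that the functions which
preserve totally non-negative kernels of order at least four under
composition are constant or linear, and that only the linear ones
preserve total positivity. A short, self-contained proof is given, which
treats at once all orders, finite or infinite, all totally ordered
domains, and the symmetric case. It has two ingredients. The first is a
family of symmetric $5\times5$ matrices of rank three, for which the
decisive minor is found by hand. The second is Gaussian smoothing of the
direct sum of a matrix and an infinite identity block; this approximates
any totally non-negative matrix from above by totally positive kernels
on the plane. The same construction extends Whitney's density theorem to
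kernels of infinite order, answering a question of those authors.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Total positivity}

Let $X$ and $Y$ be totally ordered sets and let $1\le p\le\infty$. A
kernel $K:X\times Y\to\R$ is \emph{totally non-negative of order $p$},
or $\TN_p$, if
\[
\det\bigl(K(x_i,y_j)\bigr)_{i,j=1}^r\ge0
\]
for all positive integers $r\le p$, all $x_1<\cdots<x_r$ in $X$ and all
$y_1<\cdots<y_r$ in $Y$. It is \emph{totally positive of order $p$}, or
$\TP_p$, if these determinants are all positive. The subscript is
dropped when $p=\infty$, and a matrix is regarded as a kernel on a
product of finite sets. See \cite{Karlin,Pinkus} for the classical
theory.

A function $F$ acts on kernels through the composition operator
$C_F:K\mapsto F\circ K$. For positive-semidefinite kernels the
preservers of this form are plentiful: by the Schur product theorem they
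include every convergent power series with non-negative coefficients,
and Schoenberg \cite{Schoenberg} proved a converse. Total positivity is
much more rigid. Fallat, Johnson and Sokal \cite{FJS} showed that no
power $x^\alpha$ with $\alpha>1$ preserves it for $4\times4$ matrices,
or for symmetric $5\times5$ matrices. Belton, Guillot, Khare and Putinar
\cite{BGKP} then classified all the preservers, on arbitrary domains.
Their work was extended to several variables by Damase and Khare
\cite{DK}.

\subsection{Main results}

Our aim is to give a short proof of the following classification. It
comprises Theorems~1.1 and~1.8 of \cite{BGKP}, together with the
corresponding statements for symmetric kernels.

\begin{theorem}[Belton--Guillot--Khare--Putinar]\label{Tmain}
Let $X$ and $Y$ be totally ordered sets with at least four elements
each, and let $4\le p\le\infty$.
\begin{enumerate}
\item Let $F:[0,\infty)\to\R$. Then $C_F$ preserves the $\TN_p$ kernels
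on $X\times Y$ if and only if $F(x)=c$ or $F(x)=cx$ for some $c\ge0$.
\item Let $F:(0,\infty)\to\R$, and suppose $X\times Y$ carries a $\TP_p$
kernel. Then $C_F$ preserves the $\TP_p$ kernels on $X\times Y$ if and
only if $F(x)=cx$ for some $c>0$.
\end{enumerate}
If $X=Y$ has at least five elements, both statements remain true when
only symmetric kernels are considered.
\end{theorem}

No regularity is assumed of $F$. The existence hypothesis in (2) only
excludes the case where there is nothing to preserve. Constant functions
do not occur in (2), since a constant kernel is not $\TP_2$.

The original proof of (1) reduces to power functions, and then quotes
two computations from \cite[Examples~5.8 and~5.10]{FJS}. The proof of
(2) is far longer, because a $\TP$ kernel cannot be extended by zeros.
For finite orders it uses matrix-completion theorems and a density
theorem, the latter obtained by iterated Gaussian convolution
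\cite[Sections~4 and~6]{BGKP}. When $X$, $Y$ and $p$ are all infinite, a
separate argument is needed. This passes through Schoenberg's
description of the Laplace transforms of P\'olya frequency functions,
the preservers of these functions and of their discretizations, and an
embedding of $X$ and $Y$ that creates long arithmetic progressions
\cite[Sections~8, 9 and~11]{BGKP}. The symmetric case also calls on a
theorem about Hankel preservers. P\'olya frequency functions are used in
\cite{DK} as well.

The proof below needs none of this. Beyond elementary calculus, it uses
only the Cauchy--Binet formula and the total positivity of $e^{xy}$.
For~(1), both computations from \cite{FJS} are replaced by the single
family
\[
\bigl(1+\eps\,ij+\eps^2v_iv_j\bigr)_{i,j=0}^4,
\qquad (v_0,\ldots,v_4)=(0,0,0,1,2),
\]
whose entrywise powers are diagonalized, to second order in $\eps$, by a
fixed change of basis. For~(2), we pad a $\TN$ matrix with an infinite
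\emph{identity} block instead of zeros. One Gaussian smoothing then
gives a kernel on $\R\times\R$ that is $\TP$ of every order. This kernel
approximates the matrix from above, so the continuity of $F$ need not be
proved first, and (2) follows from (1) in a few lines.

The same construction gives a density theorem, which plays no part in
the proof of Theorem~\ref{Tmain}.

\begin{theorem}\label{Tdense}
Let $X$ and $Y$ be non-empty subsets of $\R$, let $1\le p\le\infty$, and
let $K$ be a $\TN_p$ kernel on $X\times Y$. There is a sequence of
$\TP_p$ kernels on $X\times Y$ that converges to $K$ uniformly on every
compact set of points of continuity of $K$. If $K$ is symmetric, these
kernels can be chosen to be symmetric.
\end{theorem}

For matrices, this is due to Whitney \cite{Whitney}. For finite $p$,
bounded $K$ and interior points of $X\times Y$, such an approximation is
given by \cite[Theorem~1.2]{BGKP}. The case $p=\infty$ answers
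\cite[Question~12.3]{BGKP}. The neighboring Question~12.2, on P\'olya
frequency sequences, was answered by Salazar \cite{Salazar}.

\subsection{Contents}

Section~\ref{Sprelim} fixes notation. The two parts of
Theorem~\ref{Tmain} are proved in Sections~\ref{STN} and~\ref{STP}, and
Theorem~\ref{Tdense} in Section~\ref{Sdense}. The ideas taken from
earlier work are identified where they are used. Section~\ref{Send}
contains some remarks on test families and on the scope of the method.

\section{Preliminaries}\label{Sprelim}

\begin{notation}
We write $\inc{X}{n}$ for the set of strictly increasing $n$-tuples in a
totally ordered set $X$. For $\bx\in\inc{X}{m}$ and $\by\in\inc{Y}{n}$,
the matrix $(K(x_i,y_j))$ is denoted by $K[\bx;\by]$. If $A=(a_{ij})$,
then $F[A]:=(F(a_{ij}))$.
\end{notation}

Two simple operations will be used repeatedly. Multiplying a kernel by a
positive function of either variable does not change the sign of any
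minor. Extending a $\TN$ kernel by zeros to a larger domain keeps it
$\TN$, since each new minor has a zero row or column.

\begin{example}\label{Eexp}
The kernel $e^{xy}$ is $\TP$ on $\R\times\R$. We recall the classical
argument. By Rolle's theorem and induction, a non-trivial linear
combination of $r$ distinct real exponentials has fewer than $r$ real
zeros. Hence $\det(e^{x_iy_j})$ does not vanish on the connected set
$\inc{\R}{r}\times\inc{\R}{r}$, and for $\by=(0,1,\ldots,r-1)$ it is a
positive Vandermonde determinant. It follows that the Gaussian kernel
\[
G_t(x,y):=e^{-t(x-y)^2}=e^{-tx^2}e^{2txy}e^{-ty^2}
\]
is $\TP$ on $\R\times\R$ for every $t>0$.
\end{example}

\section{Total non-negativity preservers}\label{STN}

Everything rests on the following statement about small matrices.

\begin{proposition}\label{Prigid}
Let $F:[0,\infty)\to\R$. Suppose that $F[A]$ is $\TN_4$ either for every
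$\TN$ $4\times4$ matrix $A$, or for every symmetric $\TN$ $5\times5$
matrix $A$. Then $F(x)=c$ or $F(x)=cx$ for some $c\ge0$.
\end{proposition}

Steps 1 and 2 of the proof follow \cite[Section~3]{BGKP}. In Step~3, the
idea of perturbing the all-ones matrix comes from \cite{FJS}; the gain
lies in the choice of perturbation.

\begin{proof}
A minor of size at most $4$ of a $5\times5$ matrix lies in a $4\times4$
submatrix, so the first hypothesis implies the second. We assume the
second. After extension by zeros, it also applies to smaller symmetric
$\TN$ matrices. In particular, $F\ge0$. We may suppose that $F$ is not
constant.

\smallskip
Step 1: $F$ is a multiple of a power function. If $b\ge a\ge0$, the
matrix $\left(\begin{smallmatrix}b&a\\a&b\end{smallmatrix}\right)$ gives
$F(b)^2\ge F(a)^2$, so $F$ is non-decreasing. For $x,y\ge0$, the
rank-one matrices $\bz\bz^T$ with $\bz=(1,x,y)^T$ and $\bz=(x,1,y)^T$
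are symmetric and $\TN$. They have the submatrices
\[
\begin{pmatrix}1&y\\x&xy\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x&xy\\1&y\end{pmatrix},
\]
respectively, and the two resulting inequalities give
\[
F(1)F(xy)=F(x)F(y)\qquad(x,y\ge0).
\]
If $F(1)=0$, taking $y=x$ would give $F\equiv0$; so we may rescale to
have $F(1)=1$. If $F(0)\ne0$, taking $y=0$ would give $F\equiv1$; so
$F(0)=0$. For $x>0$ we have $F(x)F(1/x)=1$, whence $F(x)>0$. The
function $s\mapsto\log F(e^s)$ is additive, so it equals $\alpha s$ on
$\Q$ for some $\alpha$, and then on $\R$ by monotonicity. Thus
$F(x)=x^\alpha$ for $x>0$.

\smallskip
Step 2: $\alpha\ge1$. The matrix
\[
T:=\begin{pmatrix}1&1&0\\1&2&1\\0&1&1\end{pmatrix}
\]
is $\TN$, as its $2\times2$ minors all equal $1$ and $\det T=0$. Hence
$0\le\det F[T]=2^\alpha-2$.

\smallskip
Step 3: $\alpha\le1$. Put $v_i:=\max\{i-2,0\}$, and let $B$ be the
$5\times3$ matrix with rows $(1,i,v_i)$ for $i=0,\ldots,4$. Its
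$2\times2$ minors in rows $i<j$ are $j-i$, $v_j-v_i$ and $iv_j-jv_i$.
These are non-negative; for the last, note that $v_i=0$ unless
$(i,j)=(3,4)$, when the minor equals $2$. Its minor in rows $i<j<k$ is
$(j-i)(v_k-v_j)-(k-j)(v_j-v_i)$, which is non-negative because $v$ is
convex. Thus $B$ is $\TN$. By the Cauchy--Binet formula, so is the
symmetric matrix
\[
S_\eps:=B\diag(1,\eps,\eps^2)B^T
=\bigl(1+\eps\,ij+\eps^2v_iv_j\bigr)_{i,j=0}^4\qquad(\eps>0).
\]
As $\eps\to0^+$, the binomial expansion shows that the $(i,j)$ entry of
$F[S_\eps]$ is
\[
1+\alpha\eps\,ij+\binom{\alpha}{2}\eps^2\,i^2j^2
+\alpha\eps^2\,v_iv_j+O(\eps^3).
\]
Let $W_\eps$ be the submatrix of $F[S_\eps]$ in rows $0,1,2,3$ and
columns $1,2,3,4$. Then $W_\eps=PD_\eps Q^T+O(\eps^3)$, where
$D_\eps:=\diag\bigl(1,\alpha\eps,\binom{\alpha}{2}\eps^2,\alpha\eps^2\bigr)$
and the matrices
\[
P:=\begin{pmatrix}1&0&0&0\\1&1&1&0\\1&2&4&0\\1&3&9&1\end{pmatrix}
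\qquad\text{and}\qquad
Q:=\begin{pmatrix}1&1&1&0\\1&2&4&0\\1&3&9&1\\1&4&16&2\end{pmatrix}
\]
have rows $(1,i,i^2,v_i)$. Expanding along the last columns gives
$\det P=2$ and $\det Q=-6+4=-2$. Now divide the rows of
$P^{-1}W_\eps(Q^T)^{-1}=D_\eps+O(\eps^3)$ by $1$, $\eps$, $\eps^2$ and
$\eps^2$. The result tends to
$\diag\bigl(1,\alpha,\binom{\alpha}{2},\alpha\bigr)$, and so
\[
0\le\lim_{\eps\to0^+}\eps^{-5}\det W_\eps
=-4\alpha^2\binom{\alpha}{2}=-2\alpha^3(\alpha-1).
\]
With Step 2, this forces $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(1)]
The listed functions are clearly preservers. Conversely, extension by
zeros realizes every $\TN$ $4\times4$ matrix as a submatrix of a $\TN$
kernel on $X\times Y$. In the symmetric case, it realizes every
symmetric $\TN$ $5\times5$ matrix as a submatrix of a symmetric $\TN$
kernel. Since $p\ge4$, any preserver satisfies the hypothesis of
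Proposition~\ref{Prigid}.
\end{proof}

\section{Total-positivity preservers}\label{STP}

Smoothing with the Gaussian kernel is the classical way to make minors
strictly positive; see \cite{Whitney} and \cite[Theorem~2.6]{Pinkus}.
Applied to a finite matrix, it yields a kernel that is totally positive
only up to the rank of that matrix, and in \cite[Section~6]{BGKP} the
rank is raised one step at a time. We make the rank infinite at the
outset. The truncation argument that handles the resulting series is
standard, and appears also in \cite{Salazar}.

\begin{lemma}\label{Lsmooth}
Let $A=(a_{ij})$ be a $\TN_p$ $m\times n$ matrix, where
$1\le p\le\infty$, and let $\bx\in\inc{\R}{m}$ and $\by\in\inc{\R}{n}$.
Put $x_{m+k}:=x_m+k$ and $y_{n+k}:=y_n+k$ for $k\ge1$, and let
\[
L:=\begin{pmatrix}A&0\\0&\Id\end{pmatrix}
\qquad\text{and}\qquad
K_t(x,y):=\sum_{i,j\ge1}G_t(x,x_i)\,L_{ij}\,G_t(y_j,y)\quad(t>0),
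\]
where $\Id$ is the identity matrix indexed by $\N\times\N$. Then $K_t$
is $\TP_p$ on $\R\times\R$, and
\[
a_{ij}<K_t(x_i,y_j)\to a_{ij}\quad\text{as }t\to\infty
\qquad(1\le i\le m,\ 1\le j\le n).
\]
If $A$ is symmetric and $\bx=\by$, then $K_t$ is symmetric.
\end{lemma}

\begin{proof}
The series converges because $L$ is bounded, and the claim about
symmetry is clear. A square submatrix of $L$ is block diagonal, with a
block $A'$ taken from $A$ and a block $E$ taken from $\Id$. It is
singular unless both blocks are square (possibly empty), and then its
determinant is $\det A'\det E$, with $\det E\in\{0,1\}$. Hence $L$ is
$\TN_p$.

Let $r\le p$ be a positive integer and let $\bu,\bw\in\inc{\R}{r}$.
Write $K_{t,N}$ for the partial sum over $i,j\le N$. By the
Cauchy--Binet formula,
\[
\det K_{t,N}[\bu;\bw]=\sum_{I,J\in\inc{\{1,\ldots,N\}}{r}}
\det G_t[\bu;\bx_I]\,\det L[I;J]\,\det G_t[\by_J;\bw],
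\]
where $\bx_I:=(x_i)_{i\in I}$ and $\by_J:=(y_j)_{j\in J}$. Every term is
non-negative, by Example~\ref{Eexp}. For large $N$, the term with
$I=(m+1,\ldots,m+r)$ and $J=(n+1,\ldots,n+r)$ is present; it is positive
and independent of $N$. Letting $N\to\infty$ gives
$\det K_t[\bu;\bw]>0$.

Finally, in the series for $K_t(x_i,y_j)$ the term with index $(i,j)$
equals $a_{ij}$. The other terms are non-negative and decrease to $0$ as
$t\to\infty$, and the one with index $(m+1,n+1)$ is positive. Dominated
convergence completes the proof.
\end{proof}

The embedding at the start of the next proof is that of
\cite[Lemma~4.5]{BGKP}. The right-hand limit $F^+$ also appears in
\cite[Sections~4 and~5]{BGKP}, where it serves to prove continuity.

\begin{proof}[Proof of Theorem~\ref{Tmain}(2)]
Only necessity requires proof, so let $F$ be a preserver. If $K$ is a
$\TP_p$ kernel on $X\times Y$ and $y<y'$ in $Y$, then
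$x\mapsto K(x,y')/K(x,y)$ is strictly increasing. We may therefore
regard $X$, and likewise $Y$, as a subset of $\R$; in the symmetric case
we use the same embedding for both. Every $\TP$ kernel on $\R\times\R$
now restricts to a $\TP_p$ kernel on $X\times Y$. Fix
$\bx\in\inc{X}{n}$ and $\by\in\inc{Y}{n}$, where $n=4$ in the general
case, while $n=5$ and $\bx=\by$ in the symmetric case.

Given $0<a<b$, choose $s>0$ so that the kernel $ae^{s(x-x_1)(y-y_1)}$
takes the value $b$ at $(x_2,y_2)$. This kernel is $\TP$ by
Example~\ref{Eexp}, is symmetric if $\bx=\by$, and has the submatrix
$\left(\begin{smallmatrix}a&a\\a&b\end{smallmatrix}\right)$. Hence
$0<F(a)<F(b)$. In particular, the limit $F^+(x):=\lim_{y\to x^+}F(y)$
exists for every $x\ge0$.

Let $A$ be a $\TN$ $n\times n$ matrix, taken to be symmetric in the
symmetric case, and let $K_t$ be the $\TP$ kernels given by
Lemma~\ref{Lsmooth}. The entries of $K_t[\bx;\by]$ tend to those of $A$
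strictly from above, so
\[
F^+[A]=\lim_{t\to\infty}(F\circ K_t)[\bx;\by].
\]
This is a limit of $\TP_4$ matrices, and is therefore $\TN_4$. By
Proposition~\ref{Prigid}, $F^+(x)=c$ or $F^+(x)=cx$. For $0<a<x$ we have
$F^+(a)\le F(x)\le F^+(x)$, and letting $a\to x^-$ gives $F(x)=F^+(x)$.
As $F$ is strictly increasing, $F(x)=cx$ with $c>0$.
\end{proof}

This completes the proof of Theorem~\ref{Tmain}.

\section{An extension of Whitney's approximation theorem}\label{Sdense}

To approximate a kernel, we sample it on a fine grid, apply
Lemma~\ref{Lsmooth}, and normalize the Gaussian weights.

\begin{proof}[Proof of Theorem~\ref{Tdense}]
Let $l\ge3$ be an integer so large that $X_l:=X\cap[-l,l]$ and
$Y_l:=Y\cap[-l,l]$ are non-empty. Choose $\bx\in\inc{X}{m}$ such that
each point of $X_l$ is within $1/l$ of some entry of $\bx$. Choose
$\by\in\inc{Y}{n}$ likewise, with $\by=\bx$ if $K$ is symmetric. Apply
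Lemma~\ref{Lsmooth} to $A=K[\bx;\by]$, and put
\[
\pi_i(x):=\frac{G_t(x,x_i)}{\sum_{k\ge1}G_t(x,x_k)},\qquad
\rho_j(y):=\frac{G_t(y_j,y)}{\sum_{k\ge1}G_t(y_k,y)}
\]
and
\[
H_l(x,y):=\sum_{i,j\ge1}\pi_i(x)\,L_{ij}\,\rho_j(y),
\]
where $t$ will be chosen shortly. The kernel $H_l$ is $K_t$ divided by a
positive function of each variable. Hence it is $\TP_p$, and it is
symmetric if $K$ is.

Let $x\in X_l$, and call $x_i$ \emph{far} from $x$ if $|x-x_i|\ge2/l$.
Every $x_i$ with $i>m$ is far from $x$, since $x\le x_m+1/l$ and
$l\ge3$. The denominator of $\pi_i(x)$ is at least $e^{-t/l^2}$. If
$x_i$ is far from $x$, then $(x-x_i)^2-l^{-2}\ge l^{-2}+(x-x_i)^2/2$,
and so
\[
\pi_i(x)\le e^{-t/l^2}G_1(x,x_i)\qquad(t\ge2).
\]
Since $\sum_iG_1(x,x_i)$ is bounded in $x$, the total weight of the far
points tends to $0$ as $t\to\infty$, uniformly on $X_l$. The same holds
for the weights $\rho_j$ on $Y_l$.

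Let $M:=\max_{i,j}L_{ij}\ge1$. Choose $t$ so that, for all
$(x,y)\in X_l\times Y_l$, the pairs $(i,j)$ with $x_i$ far from $x$ or
$y_j$ far from $y$ have total weight $\sum\pi_i(x)\rho_j(y)$ at most
$1/(lM)$. For every other pair, $L_{ij}=K(x_i,y_j)$. The weights sum
to~$1$, so
\[
|H_l(x,y)-K(x,y)|\le\omega_l(x,y)+\frac{1+K(x,y)}{l}
\qquad\text{on }X_l\times Y_l,
\]
where $\omega_l(x,y)$ is the supremum of $|K(x',y')-K(x,y)|$ over all
$(x',y')\in X\times Y$ with $|x'-x|<2/l$ and $|y'-y|<2/l$. A compact set
of points of continuity lies in $X_l\times Y_l$ for large $l$. On such a
set $K$ is bounded and, by compactness, $\omega_l\to0$ uniformly. The
result follows.
\end{proof}

\section{Concluding remarks}\label{Send}

\subsection{Test families}

Proposition~\ref{Prigid} uses only symmetric matrices of size at most
$2$, symmetric $3\times3$ matrices of rank one, the matrix $T$, and one
minor of each $S_\eps$. The sign of that minor has a simple source: the
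third difference of $v$ is $+1$ on $0,1,2,3$ and $-1$ on $1,2,3,4$, and
these numbers are $\frac12\det P$ and $\frac12\det Q$.

All the test kernels in the proof of Theorem~\ref{Tmain} have infinite
order, and only minors of size at most $4$ are examined after $F$ is
applied. The conclusions of that theorem therefore hold as soon as $C_F$
maps $\TN$ kernels to $\TN_4$ kernels, or $\TP$ kernels to $\TP_4$
kernels, respectively. For functions of one variable, this covers a case
left aside in \cite[Theorem~1.6(4)]{DK}: infinite domains, with inputs
of infinite order and outputs of finite order.

\subsection{Scope}

The bounds four and five in Theorem~\ref{Tmain} are sharp, since $x^2$
preserves $\TN$ and $\TP$ for $3\times3$ matrices and for symmetric
$4\times4$ matrices \cite[Theorem~5.2 and Proposition~5.6]{FJS}. The
kernels of Lemma~\ref{Lsmooth} are in general neither Hankel nor
Toeplitz. Thus the classifications in \cite{BGKP} for those structured
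classes, including P\'olya frequency functions and sequences, are not
reproved here; the argument above shows that Theorem~\ref{Tmain} does
not depend on them.

\end{document}
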